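\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{stmaryrd}

\numberwithin{equation}{section}

\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{v}

\title{Optimal pseudovaluations on the de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct functorial pseudovaluations on the de Rham-Witt complex of any pseudovalued algebra. In characteristic $p$ they extend the Gauss norms on Witt vectors, and whenever $p$ is nilpotent they define the overconvergent de Rham-Witt complex. For polynomial rings over such a base, and for finitely generated algebras over a perfect field, they are the least closed pseudovaluations above the Gauss norms of Davis, Langer and Zink. We compute them on basic elements, and we show that the nilpotence of $p$ is necessary. We also determine all the constants for which Muñoz-{}-Bertrand's formula gives a pseudovaluation.
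\end{abstract}

\maketitle

\section*{Introduction}

The overconvergent de Rham-Witt complex of Davis, Langer and Zink \cite{DLZcoh} is cut out of the de Rham-Witt complex by a growth condition. For a polynomial ring $k[\underline{X}]=k[X_{1},\ldots,X_{n}]$, one asks that $\gamma_{\varepsilon}(x)\neq-\infty$ for some $\varepsilon>0$, where the functions $\gamma_{\varepsilon}$ are called Gauss norms. Other finitely generated algebras are reached by taking quotients.

To control products, one would like these functions to be pseudovaluations. A \textbf{pseudovaluation} on a ring $R$ is a map $w\colon R\to\mathbb{R}\cup\{+\infty,-\infty\}$ with $w(0)=+\infty$ and $w(1)=0$ which satisfies:
\begin{gather*}
w(x\pm y)\geqslant\min\{w(x),w(y)\}\text{,}\\
w(xy)\geqslant w(x)+w(y)\quad\text{if }w(x)\neq-\infty\text{ and }w(y)\neq-\infty\text{.}
\end{gather*}
It is \textbf{proper} if it omits the value $-\infty$. In characteristic $p$, the Gauss norms are pseudovaluations on Witt vectors \cite{DLZwitt}, but not on forms of positive degree. Muñoz-{}-Bertrand \cite{MB} repaired this for a polynomial ring over a ring of characteristic $p$, by exhibiting pseudovaluations $\zeta_{\varepsilon}$ on $W\Omega_{k[\underline{X}]/k}$ such that:
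\begin{equation*}
\gamma_{\varepsilon}\leqslant\zeta_{\varepsilon}\leqslant2n\,\gamma_{\varepsilon/2n}\text{.}
\end{equation*}
These functions and their quotients underlie his later work on the structure of the overconvergent complex \cite{MBlocal} and on $F$-isocrystals \cite{MBiso}. They depend on the number of variables, and they do not restrict to the Gauss norms on Witt vectors.

In this paper we find the best possible substitute for the Gauss norms. Let $k$ be any commutative $\mathbb{Z}_{(p)}$-algebra, and let $A$ be any commutative $k$-algebra with a proper pseudovaluation. We extend the definition of $\gamma_{\varepsilon}$ to $W\Omega_{A/k}$, and we construct functorial pseudovaluations $\kappa_{\varepsilon}$ on this complex. If $p^{h}=0$ in $A$, they satisfy in degree $i$:
\begin{equation*}
\gamma_{\varepsilon}\leqslant\kappa_{\varepsilon}\leqslant(i+1)\,\gamma_{\varepsilon/(i+1)}+h-1\text{.}
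\end{equation*}
Thus no dimension appears, and in characteristic $p$ we have $\kappa_{\varepsilon}=\gamma_{\varepsilon}$ on $W(A)$. On a polynomial ring, no pseudovaluation allows a smaller number in place of either occurrence of $i+1$, and none satisfies bounds of this shape if $p$ is not nilpotent.

The optimality also holds element by element. Call a function $w$ on $W\Omega_{A/k}$ \textbf{closed} if, in each degree, the sets $\{w\geqslant r\}$ are closed for the canonical topology; the functions $\zeta_{\varepsilon}$ are examples. Every closed pseudovaluation above $\gamma_{\varepsilon}$ lies above $\kappa_{\varepsilon}$. We prove that $\kappa_{\varepsilon}$ is itself closed, hence the least one, for polynomial rings in which $p$ is nilpotent and for all finitely generated algebras over a perfect field. An example shows that closedness can fail over a non-Noetherian base. We also determine exactly which positive constants may be used in the formula defining $\zeta_{\varepsilon}$. In particular, $2n$ can be replaced by $\lambda$ if and only if $\lambda\geqslant n+1$.

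The idea of counting the denominator of a weight once for each factor of a form comes from \cite{MB}, and several of our examples are versions in more variables of the two counterexamples given there. The treatment of degree zero follows \cite{DLZwitt}. The extremal property of $\kappa_{\varepsilon}$ is modelled on that of Temkin's Kähler seminorm \cite[Lemma 4.1.3]{Temkin}. Filtrations by pole order which are compatible with $V^{m}$ and $dV^{m}$ also occur in ramification theory, see for instance \cite{KM}.

The first section collects what we need about the de Rham-Witt complex, and the second contains a few computations. The functions $\kappa_{\varepsilon}$ are constructed in the third section. The fourth treats polynomial rings: it gives the explicit formula, the sharpness results and the classification of constants. The last section deals with finitely generated algebras and ends with the main theorem \ref{main}.

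\section{The de Rham-Witt complex}

Fix a prime $p$. Throughout, $k$ is a commutative $\mathbb{Z}_{(p)}$-algebra and $A$ is a commutative $k$-algebra, both nonzero. We write $W\Omega_{A/k}=\bigoplus_{i}W\Omega^{i}_{A/k}$ for the de Rham-Witt complex of Langer and Zink \cite{LZ}. It is an alternating differential graded $W(k)$-algebra with $W\Omega^{0}_{A/k}=W(A)$, functorial in $k\to A$. In each degree it is the inverse limit of the truncated complexes $W_{m}\Omega_{A/k}$, and $W_{1}\Omega_{A/k}=\Omega_{A/k}$. The kernels $\Fil^{m}$ of the projections are differential ideals, and they define the \textbf{canonical topology}. All our infinite sums have only finitely many summands outside each $\Fil^{m}$, so they can be regrouped and multiplied termwise.

The complex has a continuous ring endomorphism $F$ and an additive endomorphism $V$, with $V(\Fil^{m})\subset\Fil^{m+1}$. For all forms $x,y$ and all $f\in A$:
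\begin{gather}
FV=p\text{,}\qquad FdV=d\text{,}\qquad Vd=p\,dV\text{,}\qquad V(xF(y))=V(x)y\text{,}\label{relations}\\
F([f])=[f^{p}]\text{,}\qquad F(d[f])=[f^{p-1}]d[f]\text{.}\label{teich}
\end{gather}
It follows that, for $x_{0},\ldots,x_{j}\in W(A)$:
\begin{equation}\label{split}
\begin{gathered}
V^{m}(x_{0}dx_{1}\cdots dx_{j})=V^{m}(x_{0})dV^{m}(x_{1})\cdots dV^{m}(x_{j})\text{,}\\
pV(x)=V(1)V(x)\text{,}\qquad p\,dV(x)=V(1)dV(x)\text{.}
\end{gathered}
\end{equation}
We denote by $\val_{p}$ the $p$-adic valuation and by $\val_{V}$ the $V$-adic order on $W(k)$.

Now let $n\geqslant1$ and $k[\underline{X}]\coloneqq k[X_{1},\ldots,X_{n}]$. We use the notation of \cite{MB,MBlocal}. A \textbf{weight} is an $n$-tuple $a$ of elements of $\mathbb{N}[1/p]$. Its support $\Supp(a)$ is the set of indices $l$ with $a_{l}\neq0$, and we put:
\begin{equation*}
\lvert a\rvert\coloneqq\sum_{l}a_{l}\text{,}\qquad\val_{p}(a)\coloneqq\min_{l}\val_{p}(a_{l})\text{,}\qquad u(a)\coloneqq\max\{0,-\val_{p}(a)\}\text{.}
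\end{equation*}
The weight is \textbf{integral} if $u(a)=0$. The weight $a|_{J}$ agrees with $a$ on $J$ and vanishes elsewhere.

We order $\Supp(a)$ by increasing $\val_{p}(a_{l})$, breaking ties by increasing $l$, and we call $\min(a)$ its first element. Let $\mathcal{P}$ be the set of pairs $(a,I)$ with $I\subset\Supp(a)$. Such a subset cuts $\Supp(a)$ into consecutive intervals $I_{0},\ldots,I_{\#I}$, where for $l\geqslant1$ the interval $I_{l}$ starts at the $l$-th element of $I$. We say that $(a,I)$ is of the \textbf{first kind} if $I_{0}\neq\emptyset$ or $u(a)=0$, and of the \textbf{second kind} otherwise.

For $a\neq0$, let $g(a)\coloneqq F^{u(a)+\val_{p}(a)}dV^{u(a)}([\underline{X}^{p^{-\val_{p}(a)}a}])$. For $\eta\in W(k)$ and $u=u(a)$, the \textbf{basic element} attached to $(a,I)$ is the following form of degree $\#I$:
\begin{equation*}
e(\eta,a,I)\coloneqq\begin{cases}V^{u}\left(\eta[\underline{X}^{p^{u}a|_{I_{0}}}]\right)\prod_{l=1}^{\#I}g(a|_{I_{l}})&\text{for the first kind,}\\dV^{u}\left(\eta[\underline{X}^{p^{u}a|_{I_{1}}}]\right)\prod_{l=2}^{\#I}g(a|_{I_{l}})&\text{for the second kind.}\end{cases}
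\end{equation*}
Let $E_{a}$ be the group generated by the basic elements of weight $a$.

\begin{prop}\label{action}
Let $(a,I)\in\mathcal{P}$ and $\eta\in W(k)$. Then:
\begin{align*}
de(\eta,a,I)&=\begin{cases}0&\text{if }I_{0}=\emptyset\text{,}\\p^{\max\{0,\val_{p}(a)\}}e(\eta,a,I\cup\{\min(a)\})&\text{if }I_{0}\neq\emptyset\text{,}\end{cases}\\
Ve(\eta,a,I)&=\begin{cases}e(V(\eta),a/p,I)&\text{if }\val_{p}(a)>0\text{,}\\e(p\eta,a/p,I)&\text{if }\val_{p}(a)\leqslant0\text{ and }I_{0}=\emptyset\text{,}\\e(\eta,a/p,I)&\text{if }\val_{p}(a)\leqslant0\text{ and }I_{0}\neq\emptyset\text{.}\end{cases}
\end{align*}
\end{prop}

\begin{proof}
These formulas are \cite[Propositions 2.5 and 2.6]{LZ}.
\end{proof}

\begin{prop}\label{intproduct}
If $a$ and $b$ are integral weights, then $E_{a}E_{b}\subset E_{a+b}$.
\end{prop}

\begin{proof}
This is contained in \cite[Lemma 2.5]{MB}.
\end{proof}

\begin{thrm}\label{structure}
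Each $x\in W\Omega_{k[\underline{X}]/k}$ is in a unique way a convergent sum:
\begin{equation*}
x=\sum_{(a,I)\in\mathcal{P}}e(\eta_{a,I},a,I)\text{.}
\end{equation*}
It lies in $\Fil^{m}$ if and only if $\val_{V}(\eta_{a,I})+u(a)\geqslant m$ for all $(a,I)$.
\end{thrm}

\begin{proof}
This is \cite[Theorem 2.8 and Proposition 2.17]{LZ}.
\end{proof}

We call the $\eta_{a,I}$ the \textbf{coefficients} of $x$. They are additive and continuous in $x$.

\section{Computations}

We start with three lemmas on an arbitrary algebra. All our product estimates will come from the first one.

\begin{lemm}\label{products}
Let $m\geqslant m'\geqslant0$, $x\in W\Omega^{j}_{A/k}$ and $y\in W\Omega_{A/k}$. Put $y'\coloneqq F^{m-m'}(y)$ and $y''\coloneqq F^{m-m'}(dy)$. Then:
\begin{align*}
V^{m}(x)V^{m'}(y)&=p^{m'}V^{m}(xy')\text{,}\\
V^{m}(x)dV^{m'}(y)&=V^{m}(xy'')\text{,}\\
dV^{m}(x)V^{m'}(y)&=p^{m'}dV^{m}(xy')-(-1)^{j}V^{m}(xy'')\text{,}\\
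dV^{m}(x)dV^{m'}(y)&=dV^{m}(xy'')\text{.}
\end{align*}
\end{lemm}

\begin{proof}
By \eqref{relations} we have $F^{m}V^{m'}(y)=p^{m'}y'$ and $F^{m}dV^{m'}(y)=y''$, which gives the first two formulas. Differentiating them gives the last two.
\end{proof}

When $p$ is nilpotent, all but a bounded number of factors $p$ can be traded for powers of $V$.

\begin{lemm}\label{trade}
Suppose that $p^{h}=0$ in $A$. For each $t\in\mathbb{N}$ there is $\theta_{t}\in W(\mathbb{Z})$ such that $p^{h-1+t}x=p^{h-1}V^{t}(\theta_{t}F^{t}(x))$ for all $x\in W\Omega_{A/k}$.
\end{lemm}

\begin{proof}
By \eqref{relations} it suffices to treat $x=1$. Take $\theta_{0}=1$. Write $p=[p]+V(\theta)$ in $W(\mathbb{Z})$. As $V(\theta)^{l}=p^{l-1}V(\theta^{l})$ for $l\geqslant1$, we have in $W(A)$:
\begin{equation*}
0=(p-V(\theta))^{h}=p^{h}+p^{h-1}\sum_{l=1}^{h}(-1)^{l}\binom{h}{l}V(\theta^{l})\text{.}
\end{equation*}
This provides $\theta_{1}$. Then $p^{h}V^{t}(\theta_{t})=p^{h-1}V^{t+1}(\theta_{1}F(\theta_{t}))$, and we conclude by induction.
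\end{proof}

The argument for the next lemma is taken from \cite[Section 2]{DLZwitt}.

\begin{lemm}\label{isobaric}
Let $\nu$ be a proper pseudovaluation on $A$, and let $(c_{m})_{m\in\mathbb{N}}$ be a non-increasing sequence of real numbers. The Witt vectors $\sum_{m}V^{m}([f_{m}])$ such that $\nu(f_{m})\geqslant p^{m}c_{m}$ for all $m$ form a closed subgroup of $W(A)$.
\end{lemm}

\begin{proof}
The $m$-th coordinate of a difference is a polynomial with integer coefficients in the coordinates of index $l\leqslant m$ of the two vectors. It is homogeneous of degree $p^{m}$ when those of index $l$ are given degree $p^{l}$. These satisfy $\nu\geqslant p^{l}c_{m}$, so each monomial satisfies $\nu\geqslant p^{m}c_{m}$. The subgroup is closed because each coordinate is locally constant.
\end{proof}

We now turn to the polynomial ring.

\begin{lemm}\label{iterate}
Let $(a,I)\in\mathcal{P}$, $\xi\in W(k)$, $m\in\mathbb{N}$ and $t\coloneqq\max\{0,m-u(a)\}$. Then:
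\begin{equation*}
V^{m}e(\xi,p^{m}a,I)=\begin{cases}e(V^{t}(\xi),a,I)&\text{if $(a,I)$ is of the first kind,}\\e(p^{m-t}V^{t}(\xi),a,I)&\text{if $(a,I)$ is of the second kind.}\end{cases}
\end{equation*}
In the second case we also have $dV^{m}e(\xi,p^{m}a,I\smallsetminus\{\min(a)\})=e(V^{t}(\xi),a,I)$.
\end{lemm}

\begin{proof}
Apply the formula for $V$ in proposition \ref{action} $m$ times. The weight has positive valuation at exactly the first $t$ steps. For the last assertion, note that $(a,I\smallsetminus\{\min(a)\})$ is of the first kind, and use the formula for $d$.
\end{proof}

\begin{lemm}\label{weights}
We have $E_{a}E_{b}\subset E_{a+b}$ for all weights $a$ and $b$. For $f_{0},\ldots,f_{j}\in k[\underline{X}]$, the nonzero coefficients of $[f_{0}]d[f_{1}]\cdots d[f_{j}]$ have weights $a$ with $\lvert a\rvert\leqslant\sum_{l}\deg f_{l}$.
\end{lemm}

\begin{proof}
Take $m\geqslant\max\{u(a),u(b)\}$. Lemma \ref{iterate} gives $E_{a}=V^{m}E_{p^{m}a}+dV^{m}E_{p^{m}a}$, and likewise for $b$. The first assertion then follows from lemma \ref{products} with $m'=m$ and from propositions \ref{action} and \ref{intproduct}.

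For the second, it is now enough to treat $[f]$ with $\deg f=D\geqslant0$. It belongs to the group $H$ given by lemma \ref{isobaric} for $\nu=-\deg$ and $c_{m}=-D$. If $z\in H\cap\Fil^{m}$, subtract from $z$ the vectors $V^{m}([c\underline{X}^{b}])$, where $c\underline{X}^{b}$ runs through the monomials of its $m$-th coordinate. The result lies in $H\cap\Fil^{m+1}$. Hence $[f]$ is a convergent sum of such vectors. Each of them lies in $E_{b/p^{m}}$ with $\lvert b\rvert\leqslant p^{m}D$.
\end{proof}

\section{Pseudovaluations}

In this section $A$ carries a proper pseudovaluation $\nu$, and $\varepsilon>0$. For $j\in\mathbb{N}$ and $c\in\mathbb{R}$, let $T^{j}_{c}$ be the additive group generated by the forms $[f_{0}]d[f_{1}]\cdots d[f_{j}]$ with $\sum_{l}\nu(f_{l})\geqslant c$. From the definition and \eqref{teich} we get:
\begin{equation}\label{symbols}
T^{j}_{c}\,T^{j'}_{c'}\subset T^{j+j'}_{c+c'}\text{,}\qquad d(T^{j}_{c})\subset T^{j+1}_{c}\text{,}\qquad F(T^{j}_{c})\subset T^{j}_{pc}\text{.}
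\end{equation}

Let $j,s,m\in\mathbb{N}$ and $c\in\mathbb{R}$, with $s=0$ if $m=0$. A \textbf{term} of \textbf{type} $(j,s,m,c)$ is a form:
\begin{equation*}
p^{s}V^{m}(\omega)\quad\text{or}\quad p^{s}dV^{m}(\omega)\text{,}\qquad\text{where }\omega\in T^{j}_{p^{m}c}\text{.}
\end{equation*}
A term always comes with a chosen type. Its \textbf{level} is $m$, and its \textbf{value} is:
\begin{equation*}
s+(j+1)m+\varepsilon c\text{.}
\end{equation*}
An \textbf{expansion} of $x\in W\Omega^{i}_{A/k}$ is a family of terms of degree $i$, with finitely many of each level, whose sum is $x$. It is \textbf{plain} if all its terms have $s=0$. We define:
\begin{align*}
\kappa_{\varepsilon}(x)&\coloneqq\sup_{\text{expansions of }x}\ \inf_{\text{terms}}\ \{s+(j+1)m+\varepsilon c\}\text{,}\\
\gamma_{\varepsilon}(x)&\coloneqq\sup_{\text{plain expansions of }x}\ \inf_{\text{terms}}\ \{m+\varepsilon c\}\text{,}
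\end{align*}
with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. For an inhomogeneous form we take the minimum over its components. Clearly $\kappa_{\varepsilon}\geqslant\gamma_{\varepsilon}$. The next proposition and proposition \ref{gausspoly} show that $\gamma_{\varepsilon}$ agrees with the Gauss norms of \cite{DLZwitt} and \cite{DLZcoh}.

\begin{prop}\label{gausszero}
For $x=\sum_{m}V^{m}([f_{m}])\in W(A)$ we have:
\begin{equation*}
\gamma_{\varepsilon}(x)=\inf_{m}\{m+\varepsilon p^{-m}\nu(f_{m})\}\text{.}
\end{equation*}
\end{prop}

\begin{proof}
The given series is a plain expansion, whence the inequality $\geqslant$. Conversely, take a plain expansion whose terms all satisfy $m+\varepsilon c\geqslant r$. They lie in the closed subgroup of lemma \ref{isobaric} for $c_{m}=(r-m)/\varepsilon$, and therefore so does $x$.
\end{proof}

\begin{prop}\label{pseudo}
The function $\kappa_{\varepsilon}$ is a pseudovaluation on $W\Omega_{A/k}$.
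\end{prop}

\begin{proof}
The empty expansion gives $\kappa_{\varepsilon}(0)=+\infty$. Joining two expansions gives the inequality for $x\pm y$. We have $\kappa_{\varepsilon}(1)\geqslant0$ as $1\in T^{0}_{0}$. In any expansion of $1$, the terms of positive level vanish in $A$, and a term of type $(0,0,0,c)$ maps to an element with $\nu\geqslant c$. Since $\nu(1)=0$, some term of level $0$ has $c\leqslant0$. Thus $\kappa_{\varepsilon}(1)=0$.

Consider two terms of types $(j,s,m,c)$ and $(j',s',m',c')$. They commute up to sign, so we may assume $m\geqslant m'$. By lemma \ref{products} and \eqref{symbols}, their product is a sum of at most two terms, of types:
\begin{equation*}
(j+j',\,s+s'+m',\,m,\,c+c')\quad\text{or}\quad(j+j'+1,\,s+s',\,m,\,c+c')\text{.}
\end{equation*}
The corresponding values exceed the sum of the values of the two factors by $j'(m-m')$ and $(j'+1)(m-m')$ respectively, and these numbers are non-negative. The level is the larger of the two levels. So multiplying expansions of $x$ and $y$ termwise gives an expansion of $xy$, and the product inequality follows.
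\end{proof}

\begin{prop}\label{minimal}
Let $w$ be a pseudovaluation on $W\Omega_{A/k}$. Suppose that for all $m\in\mathbb{N}$ and $f\in A$:
\begin{equation*}
\min\{w(V^{m}([f])),w(dV^{m}([f]))\}\geqslant m+\varepsilon p^{-m}\nu(f)\text{.}
\end{equation*}
Then on each term, $w$ is at least the value of that term. If $w$ is closed, then $w\geqslant\kappa_{\varepsilon}$.
\end{prop}

\begin{proof}
By \eqref{split}, a term of type $(j,s,m,c)$ is a finite signed sum of products:
\begin{equation*}
V(1)^{s}\,V^{m}([f_{0}])\prod_{l=1}^{j}dV^{m}([f_{l}])\quad\text{or}\quad V(1)^{s}\prod_{l=0}^{j}dV^{m}([f_{l}])\text{,}
\end{equation*}
with $\sum_{l}\nu(f_{l})\geqslant p^{m}c$. On each of them $w\geqslant s+(j+1)m+\varepsilon c$. If $w$ is closed, a lower bound for $w$ on the terms of an expansion passes to its sum.
\end{proof}

The hypothesis holds if $w\geqslant\gamma_{\varepsilon}$. It also holds if $w\geqslant\gamma_{\varepsilon}$ on $W(A)$ and $w\circ d\geqslant w$. For any such $w$, closed or not, and any $\omega\in T^{i}_{c}$, the equality $V^{m}(1)\omega=V^{m}(F^{m}(\omega))$ gives:
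\begin{equation}\label{forced}
w(V^{m}(1)\omega)\geqslant(i+1)m+\varepsilon c\text{.}
\end{equation}
In characteristic $p$ we have $V^{m}(1)=p^{m}$. So if $i\geqslant1$ and $w(\omega)$ is finite, one cannot also have $w(px)=w(x)+1$ in degree $i$.

To bound $\kappa_{\varepsilon}$ from above, we must remove the factors $p^{s}$ from an expansion.

\begin{lemm}\label{absorb}
Let $m\in\mathbb{N}$ and $\omega\in T^{j}_{p^{m}c}$.
\begin{enumerate}
\item If all the coordinates of $\theta\in W(A)$ satisfy $\nu\geqslant0$, then $V^{m}(\theta\omega)$ and $dV^{m}(\theta\omega)$ have expansions with types $(j,0,m',c)$, where $m'\geqslant m$.
\item If $p^{h}=0$ in $A$ and $s\in\mathbb{N}$, then $p^{s}V^{m}(\omega)$ and $p^{s}dV^{m}(\omega)$ have expansions with types $(j,0,m',c)$, where $m'\geqslant m+\max\{0,s-h+1\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\theta=\sum_{l}V^{l}([z_{l}])$, then $V^{m}(\theta\omega)=\sum_{l}V^{m+l}([z_{l}]F^{l}(\omega))$, and (1) follows from \eqref{symbols}. For (2), if $s<h$ we simply use $p^{s}\omega\in T^{j}_{p^{m}c}$. Otherwise put $t\coloneqq s-h+1$. Lemma \ref{trade} gives $p^{s}V^{m}(\omega)=V^{m+t}(\theta_{t}\,p^{h-1}F^{t}(\omega))$, and (1) applies because $\nu\geqslant0$ on integers.
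\end{proof}

\begin{prop}\label{compare}
If $p^{h}=0$ in $A$, then for all $x\in W\Omega^{i}_{A/k}$:
\begin{equation*}
\gamma_{\varepsilon}(x)\leqslant\kappa_{\varepsilon}(x)\leqslant(i+1)\gamma_{\varepsilon/(i+1)}(x)+h-1\text{.}
\end{equation*}
\end{prop}

\begin{proof}
Take an expansion of $x$ whose values are at least $r$, and apply lemma \ref{absorb}\,(2) to each term. Levels do not decrease, so we obtain a plain expansion. Since $j\leqslant i$, a term of level $m'$ coming from a term of type $(j,s,m,c)$ satisfies:
\begin{equation*}
(i+1)m'+\varepsilon c\geqslant(m'-m)+(j+1)m+\varepsilon c\geqslant r-h+1\text{.}\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{operators}
For all $x\in W\Omega^{i}_{A/k}$ we have:
\begin{equation*}
\kappa_{\varepsilon}(dx)\geqslant\kappa_{\varepsilon}(x)\text{,}\qquad\kappa_{\varepsilon}(V(x))\geqslant\kappa_{\varepsilon/p}(x)+i+1\text{.}
\end{equation*}
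If $p^{h}=0$ in $A$, then $\kappa_{\varepsilon}(F(x))\geqslant\kappa_{p\varepsilon}(x)-i-h+1$. If $\varphi\colon(A,\nu)\to(A',\nu')$ is a morphism over $k\to k'$ with $\nu'\circ\varphi\geqslant C\nu$ for some $C>0$, then $\kappa_{\varepsilon}(\varphi(x))\geqslant\kappa_{C\varepsilon}(x)$.
\end{prop}

\begin{proof}
We follow a term of degree $i$ and type $(j,s,m,c)$. Its differential is zero or a term of the same type. Its image under $\varphi$ has type $(j,s,m,Cc)$. Next:
\begin{equation*}
V(p^{s}V^{m}(\omega))=p^{s}V^{m+1}(\omega)\text{,}\qquad V(p^{s}dV^{m}(\omega))=p^{s+1}dV^{m+1}(\omega)\text{.}
\end{equation*}
In both cases $c$ is divided by $p$, and $s+(j+1)m$ increases by $i+1$.

For $m\geqslant1$ we have:
\begin{equation*}
F(p^{s}V^{m}(\omega))=p^{s+1}V^{m-1}(\omega)\text{,}\qquad F(p^{s}dV^{m}(\omega))=p^{s}dV^{m-1}(\omega)\text{.}
\end{equation*}
Here $c$ is multiplied by $p$, and $s+(j+1)m$ decreases by $i$. If $m=1$, we remove the power of $p$ with lemma \ref{absorb}\,(2), losing at most $h-1$. Finally, a term of level $0$ lies in $T^{i}_{c}$, which $F$ maps into $T^{i}_{pc}$.
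\end{proof}

\section{The case of a polynomial ring}

In this section $A=k[\underline{X}]$ and $\nu=-\deg$. We first relate terms to basic elements.

\begin{lemm}\label{dictionary}
\begin{enumerate}
\item Let $(a,J)\in\mathcal{P}$, $\xi\in W(k)$ and $m\geqslant u(a)$. The form $V^{m}e(\xi,p^{m}a,J)$ and its differential have expansions with types $(\#J,0,m',-\lvert a\rvert)$, where $m'\geqslant m$.
\item A term of type $(j,s,m,c)$ is a convergent sum of forms $p^{s}V^{m}e(\xi,p^{m}a,J)$, or of their differentials, with $\#J=j$ and $-\lvert a\rvert\geqslant c$.
\end{enumerate}
\end{lemm}

\begin{proof}
For an integral weight $b$ we have $e(\xi,b,J)=\xi e(1,b,J)$, and $e(1,b,J)\in T^{\#J}_{-\lvert b\rvert}$ by \eqref{symbols}. So (1) follows from lemma \ref{absorb}\,(1). Assertion (2) follows from lemma \ref{weights}.
\end{proof}

\begin{prop}\label{gausspoly}
If $x$ has coefficients $\eta_{a,I}$, then:
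\begin{equation*}
\gamma_{\varepsilon}(x)=\inf_{(a,I)\in\mathcal{P}}\{\val_{V}(\eta_{a,I})+u(a)-\varepsilon\lvert a\rvert\}\text{.}
\end{equation*}
\end{prop}

\begin{proof}
By lemmas \ref{iterate} and \ref{dictionary}\,(1), a nonzero $e(\eta_{a,I},a,I)$ has a plain expansion with $c=-\lvert a\rvert$ and levels at least $\val_{V}(\eta_{a,I})+u(a)$. These lower bounds tend to infinity by theorem \ref{structure}. So the expansions combine into one of each component of $x$, which proves $\geqslant$. The right-hand side is a closed function of $x$. By lemma \ref{dictionary}\,(2) and theorem \ref{structure}, it is at least $m+\varepsilon c$ on a term of type $(j,0,m,c)$. This proves $\leqslant$.
\end{proof}

There is a similar formula for $\kappa_{\varepsilon}$. Let $(a,I)\in\mathcal{P}$, $i\coloneqq\#I$ and $u\coloneqq u(a)$. For $s,t\in\mathbb{N}$ put:
\begin{equation*}
\rho_{a,I}(s,t)\coloneqq\begin{cases}0&\text{if }u+t=0\text{,}\\s+(i+1)(u+t)&\text{for the first kind, if }u+t>0\text{,}\\s+i(u+t)&\text{for the second kind, if }s<u\text{,}\\s-u+(i+1)(u+t)&\text{for the second kind, if }s\geqslant u\text{.}\end{cases}
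\end{equation*}
Define $\mu_{a,I}\colon W(k)\to\mathbb{N}\cup\{+\infty\}$ by requiring, for all real $r$:
\begin{equation*}
\mu_{a,I}(\eta)\geqslant r\iff\eta\in\sum_{\rho_{a,I}(s,t)\geqslant r}p^{s}V^{t}(W(k))\text{.}
\end{equation*}

\begin{thrm}\label{explicit}
Suppose that $p$ is nilpotent in $k$. If $x$ has coefficients $\eta_{a,I}$, then:
\begin{equation*}
\kappa_{\varepsilon}(x)=\inf_{(a,I)\in\mathcal{P}}\{\mu_{a,I}(\eta_{a,I})-\varepsilon\lvert a\rvert\}\text{.}
\end{equation*}
In particular, $\kappa_{\varepsilon}$ is closed.
\end{thrm}

\begin{proof}
Call $\kappa'(x)$ the right-hand side. The ideals defining $\mu_{a,I}$ are open, hence closed. So in each degree the sets $\{\kappa'\geqslant r\}$ are closed subgroups.

We first prove that $\kappa'\geqslant\kappa_{\varepsilon}$. Let $z=p^{s}V^{m}e(\xi,p^{m}a,J)$ with $\#J=j$, and with $s=0$ if $m=0$. By lemma \ref{dictionary}\,(2), it suffices to show that $\kappa'(z)$ and $\kappa'(dz)$ are at least $s+(j+1)m-\varepsilon\lvert a\rvert$. This is clear for $m=0$. For $m>0$, put $u\coloneqq u(a)$ and $t\coloneqq\max\{0,m-u\}$, so that $u+t\geqslant m$, and use lemma \ref{iterate}.

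If $(a,J)$ is of the first kind, then $z=e(p^{s}V^{t}(\xi),a,J)$. Its differential is zero or an integer multiple of $e(p^{s}V^{t}(\xi),a,J\cup\{\min(a)\})$. For both pairs, $\rho(s,t)\geqslant s+(j+1)(u+t)$, which is enough. If $(a,J)$ is of the second kind, then $dz=0$ and $z=e(p^{s+m-t}V^{t}(\xi),a,J)$. The number $\rho_{a,J}(s+m-t,t)$ equals $s+(j+1)m$ if $m\geqslant u$, and is at least $s+m+ju$ if $m<u$. This is again enough.

Conversely, let $x$ be of degree $i$ with $\kappa'(x)\geqslant r$. Each $\eta_{a,I}$ is a finite sum of vectors $p^{s}V^{t}(\xi)$ with $\rho_{a,I}(s,t)\geqslant r+\varepsilon\lvert a\rvert$. Let $p^{h}=0$ in $k$, and put $u\coloneqq u(a)$. If $s\geqslant u+h$, lemma \ref{trade} lets us replace $(s,t)$ by $(s-1,t+1)$ after changing $\xi$, and this does not decrease $\rho_{a,I}$. So we may assume that $s<u+h$. If $u+t=0$, we absorb $p^{s}$ in $\xi$. With $m\coloneqq u+t$, lemma \ref{iterate} shows that $e(p^{s}V^{t}(\xi),a,I)$ equals:
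\begin{equation*}
\begin{cases}p^{s}V^{m}e(\xi,p^{m}a,I)&\text{for the first kind,}\\p^{s}dV^{m}e(\xi,p^{m}a,I\smallsetminus\{\min(a)\})&\text{for the second kind, if }s<u\text{,}\\p^{s-u}V^{m}e(\xi,p^{m}a,I)&\text{for the second kind, if }s\geqslant u\text{.}\end{cases}
\end{equation*}
By lemma \ref{dictionary}\,(1), it has an expansion with levels at least $m$ and values at least $\rho_{a,I}(s,t)-\varepsilon\lvert a\rvert\geqslant r$. Moreover $u(a)\leqslant m$ and $r+\varepsilon\lvert a\rvert\leqslant h+(i+2)m$, so only finitely many weights occur with a given $m$. These expansions therefore combine into an expansion of $x$, and $\kappa_{\varepsilon}(x)\geqslant r$.
\end{proof}

If $k$ is a perfect ring of characteristic $p$, then $p^{s}V^{t}(W(k))=V^{s+t}(W(k))$. So for $\eta\neq0$, the number $\mu_{a,I}(\eta)$ is the maximum of $\rho_{a,I}(s,t)$ over $s+t\leqslant v$, where $v\coloneqq\val_{V}(\eta)$. It is attained at $(0,v)$ or at $(u,v-u)$. The table below gives the resulting values on $e(\eta,a,I)$, next to those of $\gamma_{\varepsilon}$ and of the function $\zeta_{\varepsilon}$ of \cite{MB}.
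\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline&\text{first kind}&\text{second kind}\\
\hline\gamma_{\varepsilon}+\varepsilon\lvert a\rvert&u+v&u+v\\
\hline\kappa_{\varepsilon}+\varepsilon\lvert a\rvert&(i+1)(u+v)&\max\{i(u+v),(i+1)v\}\\
\hline\zeta_{\varepsilon}+\varepsilon\lvert a\rvert&(i+1)u+2nv&iu+2nv\\
\hline
\end{array}
\end{equation*}

We return to an arbitrary $k$. The next two propositions will show that proposition \ref{compare} cannot be improved by choosing another pseudovaluation.

\begin{prop}\label{radius}
Let $0\leqslant i\leqslant n$. There are $x_{0},\ldots,x_{i}\in W(k[\underline{X}])$ with $\gamma_{\varepsilon}(x_{l})\neq-\infty$ for all $l$, such that $\gamma_{\delta}(x_{0}dx_{1}\cdots dx_{i})=-\infty$ for all $\delta>\varepsilon/(i+1)$.
\end{prop}

\begin{proof}
Let $N_{m}\coloneqq\lfloor m/\varepsilon\rfloor$ and $P\coloneqq X_{1}\cdots X_{i}$. For $l\in\llbracket1,i\rrbracket$ put:
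\begin{equation*}
x_{0}\coloneqq\sum_{m\geqslant1}V^{m}\left([X_{1}^{p^{m}N_{m}}P^{p^{m}-1}]\right)\text{,}\qquad x_{l}\coloneqq\sum_{m\geqslant1}V^{m}\left([X_{l}^{p^{m}N_{m}+1}]\right)\text{.}
\end{equation*}
Then $\gamma_{\varepsilon}(x_{0})\geqslant-i\varepsilon$ and $\gamma_{\varepsilon}(x_{l})\geqslant-\varepsilon$. Expand $x_{0}dx_{1}\cdots dx_{i}$. By lemma \ref{weights}, the summand with indices $m_{0},\ldots,m_{i}$ lies in some $E_{a}$, with $a_{l}\equiv p^{-m_{l}}-p^{-m_{0}}$ modulo $\mathbb{Z}$ for $l\in\llbracket1,i\rrbracket$. So $a$ is integral exactly when all the indices are equal, say to $m$. In that case $\lvert a\rvert=(i+1)N_{m}+i$, and by \eqref{split} the summand is $V^{m}(\omega)$, where:
\begin{equation*}
\omega=(p^{m}N_{m}+1)^{i}\,[X_{1}^{p^{m}N_{m}}P^{p^{m}N_{m}+p^{m}-1}]\,d[X_{1}]\cdots d[X_{i}]\in E_{p^{m}a}\text{.}
\end{equation*}
The image of $\omega$ in $\Omega_{k[\underline{X}]/k}$ is nonzero, so one of its coefficients has $\val_{V}=0$. By lemma \ref{iterate}, $V^{m}(\omega)$ has a coefficient with $\val_{V}=m$. If $m$ is the least index giving the weight $a$, the other summands of this weight lie in $\Fil^{m+1}$. Hence $\gamma_{\delta}(x_{0}dx_{1}\cdots dx_{i})\leqslant m-\delta(i+1)N_{m}$ for infinitely many $m$, and this bound tends to $-\infty$.
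\end{proof}

\begin{prop}\label{nonnilpotent}
Suppose that $p$ is not nilpotent in $k$. There is $x\in W(k[\underline{X}])$ with $\gamma_{\varepsilon}(x)\geqslant0$, such that $\gamma_{\delta}(x^{q})=-\infty$ for all $q\geqslant1$ and all $\delta>\varepsilon/q$.
\end{prop}

\begin{proof}
With $N_{m}$ as above, take $x\coloneqq\sum_{m\geqslant0}V^{m}([X_{1}^{p^{m}N_{m}}])$. Its $m$-th ghost component is $\sum_{l\leqslant m}p^{l}X_{1}^{p^{m}N_{l}}$. The coefficient of $X_{1}^{p^{m}N_{m}}$ is a positive integer, so it is a unit in the nonzero $\mathbb{Q}$-algebra $k[1/p]$. Thus the $m$-th ghost component of $x^{q}$ has degree $qp^{m}N_{m}$. If $\gamma_{\delta}(x^{q})\geqslant r$, this degree is at most $p^{m}(m-r)/\delta$ by proposition \ref{gausszero}. Letting $m$ grow, we get $\delta\leqslant\varepsilon/q$.
\end{proof}

We end this section with the functions having the same shape as $\zeta_{\varepsilon}$. Choose positive real numbers $\lambda_{0},\ldots,\lambda_{n}$, $\alpha_{0},\ldots,\alpha_{n-1}$ and $\beta_{1},\ldots,\beta_{n}$. Put $\alpha_{n}\coloneqq\lambda_{n}$ and $\alpha'_{l}\coloneqq\min\{\alpha_{l},\lambda_{l}\}$. Let $\sigma(a,I)$ be $\alpha_{\#I}u(a)$ for the first kind, and $\beta_{\#I}u(a)$ for the second kind. The choice of $\alpha_{n}$ has no effect on $\sigma$, since a pair of the first kind with $\#I=n$ has $u(a)=0$. We define:
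\begin{equation*}
\chi_{\varepsilon}(x)\coloneqq\inf_{(a,I)\in\mathcal{P}}\{\lambda_{\#I}\val_{V}(\eta_{a,I})+\sigma(a,I)-\varepsilon\lvert a\rvert\}\text{.}
\end{equation*}
Since $V(1)^{2}=V(p)$, this is never a pseudovaluation if $p\neq0$ in $k$.

\begin{thrm}\label{classification}
Suppose that $k$ has characteristic $p$. Then $\chi_{\varepsilon}$ is a pseudovaluation if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\lambda_{i}\leqslant\lambda_{i+1}$ for $0\leqslant i<n$;
\item[(b)] $\beta_{i}+\beta_{j}\leqslant\beta_{i+j}$ for $i,j\geqslant1$ and $i+j\leqslant n$;
\item[(c)] $\alpha_{i}+\beta_{j}\leqslant\alpha'_{i+j}$ for $i\geqslant0$, $j\geqslant1$ and $i+j\leqslant n$;
\item[(d)] $\alpha_{0}+\alpha_{i}\leqslant2\lambda_{i}$ for $0\leqslant i<n$.
\end{enumerate}
\end{thrm}

\begin{proof}
\emph{Necessity.} Write $D_{r,s}\coloneqq\prod_{l=r}^{s}d[X_{l}]$ and $\Delta_{r,s}\coloneqq\prod_{l=r}^{s}dV([X_{l}])$. We have:
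\begin{align*}
pD_{1,i}\cdot d[X_{i+1}]&=pD_{1,i+1}\text{,}\\
\Delta_{1,i}\cdot\Delta_{i+1,i+j}&=\Delta_{1,i+j}\text{,}\\
V([X_{1}])\Delta_{2,i+1}\cdot\Delta_{i+2,i+j+1}&=V([X_{1}])\Delta_{2,i+j+1}\qquad(i+j<n)\text{,}\\
V([X_{1}\cdots X_{j}]^{p-1})D_{j+1,i+j}\cdot\Delta_{1,j}&=\pm pD_{1,i+j}\text{,}\\
V([X_{1}]^{p-1})\cdot V([X_{1}])D_{2,i+1}&=p^{2}[X_{1}]D_{2,i+1}\text{.}
\end{align*}
In each line the two factors and their product are basic elements, and the contributions of $\varepsilon$ to the product inequality cancel. The first line gives (a), the second gives (b), the next two give (c), and the last gives (d).

\emph{Sufficiency.} Only the product inequality needs a proof. As $\chi_{\varepsilon}$ is closed, it is enough to take $x=e(V^{v}([f]),a,I)$ and $y=e(V^{v'}([f']),b,J)$ with $f,f'\in k$, of degrees $i$ and $j$ with $l\coloneqq i+j\leqslant n$. Their product lies in $E_{a+b}$. So, writing $\chi_{0}$ for the function obtained with $\varepsilon=0$, we have to show that:
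\begin{equation*}
\chi_{0}(xy)\geqslant\lambda_{i}v+\lambda_{j}v'+\sigma(a,I)+\sigma(b,J)\text{.}
\end{equation*}
A change of base ring does not decrease $\chi_{0}$, and preserves it if it is injective. We may thus replace $k$ by the polynomial ring $\mathbb{F}_{p}[f,f']$, and then by its perfection. Now $V^{v}([f])=p^{v}[f^{1/p^{v}}]$, and multiplication by $p$ adds $\lambda_{l}$ to $\chi_{0}$ in degree $l$. By (a), we may assume that $v=v'=0$.

For forms of degree $l$ we have:
\begin{equation}\label{chibounds}
\chi_{0}(V^{m}(z))\geqslant\alpha'_{l}m\text{,}\qquad\chi_{0}(dV^{m}(z))\geqslant\beta_{l}m\text{.}
\end{equation}
Indeed, by lemma \ref{iterate} the coefficients of $V^{m}(z)$ satisfy $\val_{V}+u\geqslant m$ for the first kind and $\val_{V}\geqslant m$ for the second kind. The other bound holds because $dV^{m}(z)\in\Fil^{m}$, and $\beta_{l}\leqslant\alpha'_{l}$ by (c).

By symmetry, assume that $u\coloneqq u(a)\geqslant u'\coloneqq u(b)$. According to its kind, $x$ lies in the image of $V^{u}$ or of $dV^{u}$, and similarly for $y$. Lemma \ref{products} and \eqref{chibounds} give the following lower bounds.
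\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline\text{kind of }x&\text{kind of }y&\chi_{0}(xy)\geqslant&\sigma(a,I)+\sigma(b,J)\\
\hline\text{second}&\text{second}&\beta_{l}u&\beta_{i}u+\beta_{j}u'\\
\hline\text{first}&\text{second}&\alpha'_{l}u&\alpha_{i}u+\beta_{j}u'\\
\hline\text{second}&\text{first}&\min\{\beta_{l}u+\lambda_{l}u',\alpha'_{l}u\}&\beta_{i}u+\alpha_{j}u'\\
\hline\text{first}&\text{first}&\alpha'_{l}u+\lambda_{l}u'&\alpha_{i}u+\alpha_{j}u'\\
\hline
\end{array}
\end{equation*}
In the first three rows, (b) and (c) show that the third column is at least the fourth. In the last row, their difference is:
\begin{equation*}
(\alpha'_{l}+\lambda_{l}-\alpha_{i}-\alpha_{j})u'+(\alpha'_{l}-\alpha_{i})(u-u')\text{.}
\end{equation*}
The first summand is non-negative. This follows from (c) if $i,j\geqslant1$, and otherwise from (d) and from $\alpha_{0}\leqslant\lambda_{0}\leqslant\lambda_{l}$. The second summand vanishes if $u=u'$, and is non-negative by (c) if $j\geqslant1$.

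There remains the last row with $j=0$ and $u>u'$. Then $q\coloneqq\min(a)$ belongs to $I_{0}$. The weights $a$ and $a+b$ have their entries of valuation $-u$ at the same indices, so $u(a+b)=u$ and $\min(a+b)=q$. By lemmas \ref{iterate} and \ref{products}:
\begin{equation*}
xy=p^{u'}V^{u}\left([X_{q}]^{p^{u}(a_{q}+b_{q})}z\right)\text{,}
\end{equation*}
where $z$ is a product of two basic elements of integral weight which do not involve $X_{q}$. Decompose $z$ with proposition \ref{intproduct}. The argument of $V^{u}$ becomes a sum of elements $e(\xi,p^{u}(a+b),L)$ with $q\in L_{0}$. So $xy$ is a sum of elements $e(p^{u'}\xi,a+b,L)$ of the first kind, and $\chi_{0}(xy)\geqslant\alpha_{i}u+\lambda_{i}u'\geqslant\alpha_{i}u+\alpha_{0}u'$.
\end{proof}

Take $\alpha_{i}=i+1$ for $i<n$ and $\beta_{i}=i$, as in \cite{MB}. The conditions then say that $(\lambda_{i})$ is non-decreasing and that $\lambda_{i}\geqslant i+1$ for all $i$. A constant sequence $\lambda$ is therefore allowed if and only if $\lambda\geqslant n+1$. The main theorem of \cite{MB} is the case $\lambda=2n$.

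\section{Finitely generated algebras}

Let $\varphi\colon k[\underline{X}]\to A$ be a surjection of $k$-algebras. For $f\in A$, let $-\nu(f)$ be the least degree of a preimage of $f$. We call $\nu$ the \textbf{degree pseudovaluation} of this presentation. As in \cite[Definition 1.1]{DLZcoh}, but over any base, the \textbf{overconvergent complex} $W^{\dagger}\Omega_{A/k}$ is the image of the set of $y\in W\Omega_{k[\underline{X}]/k}$ such that $\gamma_{\varepsilon}(y)\neq-\infty$ for some $\varepsilon>0$.

\begin{prop}\label{quotient}
For $x\in W\Omega_{A/k}$ we have $\kappa_{\varepsilon}(x)=\sup\{\kappa_{\varepsilon}(y)\mid\varphi(y)=x\}$, and the same holds for $\gamma_{\varepsilon}$. If $p$ is nilpotent in $A$, then $x\in W^{\dagger}\Omega_{A/k}$ if and only if $\kappa_{\varepsilon}(x)\neq-\infty$ for some $\varepsilon>0$.
\end{prop}

\begin{proof}
The map $\varphi$ is surjective on each group $T^{j}_{c}$. So expansions can be pushed forward, and lifted term by term, without changing types. This proves the formulas. The last assertion follows from the formula for $\gamma_{\varepsilon}$ and from proposition \ref{compare}.
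\end{proof}

\begin{prop}\label{closed}
If $k$ is a field of characteristic $p$ with $[k:k^{p}]<\infty$, then $\kappa_{\varepsilon}$ is closed on $W\Omega_{A/k}$.
\end{prop}

\begin{proof}
Fix a degree $i$, and let $K(r)\coloneqq\{y\in W\Omega^{i}_{k[\underline{X}]/k}\mid\kappa_{\varepsilon}(y)\geqslant r\}$. It is closed by theorem \ref{explicit}, and it is a $W(k)$-module because $\kappa_{\varepsilon}\geqslant0$ on $W(k)$. By proposition \ref{quotient}, the subset $\{\kappa_{\varepsilon}\geqslant r\}$ of $W\Omega^{i}_{A/k}$ is $\bigcap_{r'<r}\varphi(K(r'))$. So it suffices to show that each $\varphi(K(r))$ is closed.

Let $K_{m}$ be the image of $K(r)$ modulo $\Fil^{m}$. If a pair $(a,I)$ contributes to $K_{m}$, then $u(a)<m$, and $\varepsilon\lvert a\rvert\leqslant(i+1)m-r$ by propositions \ref{compare} and \ref{gausspoly}. There are finitely many such pairs. For each of them the coefficient lies in $W_{m-u(a)}(k)$, on which $W(k)$ acts through $F^{u(a)}$. As $[k:k^{p}]<\infty$, the module $K_{m}$ has finite length.

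Let $x$ be in the closure of $\varphi(K(r))$. The elements of $K_{m}$ mapping to $x$ modulo $\Fil^{m}$ form a nonempty coset $Z_{m}$ of a submodule. By the descending chain condition, the system $(Z_{m})$ satisfies the Mittag-Leffler condition, so its limit is nonempty. An element of this limit lies in $K(r)$, since $K(r)$ is closed, and it maps to $x$.
\end{proof}

Some hypothesis is needed here, as the following counterexample shows. Let $k$ be the ring of eventually constant sequences in $\mathbb{F}_{p}$, indexed by $m\geqslant1$, and let $t_{m}$ be its $m$-th coordinate idempotent. Put:
\begin{equation*}
D_{m}\coloneqq p^{m}(p^{m}+1)\text{,}\qquad A\coloneqq k[X,Y]/\left(t_{m}(X-Y^{D_{m}})\mid m\geqslant1\right)\text{.}
\end{equation*}
Then $[t_{m}]d[X]=[t_{m}]d[Y^{D_{m}}]$ is divisible by $p^{m}$, so $x\coloneqq\sum_{m\text{ even}}[t_{m}]d[X]$ converges. Its partial sums satisfy $\gamma_{\varepsilon}\geqslant-\varepsilon$.

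Suppose that $x$ has a lift $y$ to $k[X,Y]$ with $\gamma_{\delta}(y)\geqslant r$ for some $\delta>0$ and $r\in\mathbb{R}$. Let $\eta\in W(k)$ be the coefficient of $d[X]$ in $y$. Map $A$ to $\mathbb{F}_{p}[Y]$ by the $m$-th projection of $k$ and $X\mapsto Y^{D_{m}}$. The image of $x$ is $d[Y^{D_{m}}]$ if $m$ is even, and $0$ if $m$ is odd. By lemma \ref{weights}, the weight $a$ is sent to $D_{m}a_{1}+a_{2}$. Modulo $\Fil^{m+1}$, the form $y$ only involves weights with $u(a)\leqslant m$ and $\delta\lvert a\rvert\leqslant m-r$. If such a weight is sent to $D_{m}$, then $a_{2}$ is an integer multiple of $p^{m}+1$, so $a=(1,0)$ when $m$ is large. Since $d[Y^{D_{m}}]$ is a basic element with coefficient $p^{m}$, the image of $\eta$ in $k$ has entry $1$ for large even $m$, and entry $0$ for large odd $m$. This is absurd, so $x$ is not overconvergent.

For this algebra, then, no closed pseudovaluations above the Gauss norms define $W^{\dagger}\Omega_{A/k}$, although the $\kappa_{\varepsilon}$ do define it. We do not know whether proposition \ref{closed} holds over every Noetherian ring of characteristic $p$.

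We can now gather our results.

\begin{thrm}\label{main}
Let $k$ be a commutative $\mathbb{Z}_{(p)}$-algebra, let $A$ be a commutative $k$-algebra with a proper pseudovaluation $\nu$, and let $\varepsilon>0$.
\begin{enumerate}
\item The function $\kappa_{\varepsilon}$ is a pseudovaluation on $W\Omega_{A/k}$, functorial in $(A,\nu)$, with $\kappa_{\varepsilon}\geqslant\gamma_{\varepsilon}$ and $\kappa_{\varepsilon}\circ d\geqslant\kappa_{\varepsilon}$. Every closed pseudovaluation $w\geqslant\gamma_{\varepsilon}$ satisfies $w\geqslant\kappa_{\varepsilon}$.
\item Suppose that $p^{h}=0$ in $A$. Then $\kappa_{\varepsilon}\leqslant(i+1)\gamma_{\varepsilon/(i+1)}+h-1$ in degree $i$. If $h=1$, then $\kappa_{\varepsilon}$ extends the Gauss norm of $W(A)$. If $A$ is finitely generated and $\nu$ is a degree pseudovaluation, then:
\begin{equation*}
W^{\dagger}\Omega_{A/k}=\{x\in W\Omega_{A/k}\mid\exists\delta>0,\ \kappa_{\delta}(x)\neq-\infty\}\text{.}
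\end{equation*}
\item Suppose that $A=k[\underline{X}]$ with $p$ nilpotent and $\nu=-\deg$, or that $\nu$ is a degree pseudovaluation and $k$ is a field of characteristic $p$ with $[k:k^{p}]<\infty$. Then $\kappa_{\varepsilon}$ is the least closed pseudovaluation above $\gamma_{\varepsilon}$.
\item Let $A=k[\underline{X}]$ and $\nu=-\deg$, and let $w\geqslant\gamma_{\varepsilon}$ be any pseudovaluation. Let $C,\delta>0$ and $C'\in\mathbb{R}$. If $w\leqslant C\gamma_{\delta}+C'$ in some degree $i\leqslant n$, then $C\geqslant i+1$ and $\delta\leqslant\varepsilon/(i+1)$. If this bound holds in degree $0$, then $p$ is nilpotent in $k$.
\end{enumerate}
\end{thrm}

\begin{proof}
Assertion (1) follows from propositions \ref{pseudo}, \ref{minimal} and \ref{operators}, and (2) from propositions \ref{gausszero}, \ref{compare} and \ref{quotient}. Assertion (3) follows from (1), theorem \ref{explicit} and proposition \ref{closed}.

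For (4), apply \eqref{forced} to $\omega=d[X_{1}]\cdots d[X_{i}]$. We get $(i+1)m-i\varepsilon\leqslant C(m-i\delta)+C'$ for all $m$, so $C\geqslant i+1$. Finally, the set $\{w\neq-\infty\}$ is a ring. It contains every Witt vector with $\gamma_{\varepsilon}\neq-\infty$, as well as its differential. The two remaining claims thus follow from propositions \ref{radius} and \ref{nonnilpotent}.
\end{proof}

\end{document}
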